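\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\title{The {\L}ojasiewicz--Simon inequality for the free boundary Willmore problem in the energy space}
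\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a {\L}ojasiewicz--Simon gradient inequality for the Willmore energy of weak immersions with free boundary. It holds on neighborhoods defined by the $W^{2,2}$-distance and the energy alone, with the first variation measured in $W^{-2,q}$ for any $q>2$. For $q=2$ it is false on such neighborhoods, but true once the Gauss maps are uniformly close. With the norm of $(W^{2,2}\cap W^{1,\infty})^*$ it fails near every critical point, for every positive {\L}ojasiewicz exponent. This settles a question raised by Dall'Acqua, Rupp, Sch\"atzle and Schlierf. We deduce local rigidity of weak critical points and quantitative stability in $W^{2,2}$.
\end{abstract}

\section{Introduction and main results}

Let $\Sigma$ be a compact, connected, oriented surface whose boundary may be empty, and let $S\subset\R^3$ be an embedded real analytic surface with unit normal $N^S$. An immersion $f\colon\Sigma\to\R^3$ induces a metric $g$, an area measure $\mu$, a unit normal $\nu$, and a second fundamental form $A$ with trace $H$ and trace-free part $A^0$. We study the \emph{Willmore energy}
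\[
\W(f)=\frac14\int_\Sigma H^2\dd\mu
\]
under the constraint
\begin{equation}\label{eq:bc}
f(\partial\Sigma)\subset S,\qquad \langle\nu,N^S\circ f\rangle=0\quad\text{on }\partial\Sigma .
\end{equation}
The smooth critical points are called \emph{free boundary Willmore immersions}. By \cite{AK}, they are characterized by the equation $\nabla\W(f):=\frac12(\Delta_gH+|A^0|^2H)\nu=0$ and the natural boundary condition
\begin{equation}\label{eq:nbc}
\partial_{\eta_f}H+A^S(\nu,\nu)H=0\quad\text{on }\partial\Sigma .
\end{equation}
Here $\eta_f$ is the outer unit conormal, and $A^S$ is the second fundamental form of $S$ with respect to its normal $\partial_{\eta_f}f$. Throughout the paper, $\bar f$ is a fixed free boundary Willmore immersion, and bars mark its geometric quantities.

The gradient inequality of {\L}ojasiewicz \cite{Loj} and Simon \cite{Sim83} was established for closed Willmore surfaces by Chill, Fa\v{s}angov\'a and Sch\"atzle \cite{CFS}, using \cite{Chill}. Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite[Theorem~1.3]{DRSS} extended it to the free boundary problem. They found $\theta\in(0,\frac12]$ such that
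\begin{equation}\label{eq:old}
|\W(f)-\W(\bar f)|^{1-\theta}\le C\|\nabla\W(f)\|_{L^2(\mu_f)}
\end{equation}
for all $f$ which satisfy \eqref{eq:bc} and \eqref{eq:nbc} and are close to $\bar f$ in $W^{4,2}$. A version for clamped boundaries is given in \cite{BS}. After their theorem, the authors of \cite{DRSS} raise the question of whether a stronger inequality holds closer to the energy space
\[
X:=W^{2,2}\cap W^{1,\infty},
\]
with the first variation measured in a norm closer to that of $X^*$. For elastic curves, where $W^{2,2}\subset C^1$, the usual theory gives such an inequality; see for instance \cite[Proposition~7.12]{AJ}. For surfaces it does not apply, since the second variation does not control the Lipschitz norm.

We answer this question by proving two inequalities for weak immersions and by showing that the natural strengthenings of both are false.

\subsection{The gradient inequality for weak immersions}

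Unless indicated otherwise, function spaces on $\Sigma$ refer to $\bar g$. Near $S$ we denote by $\Pi^S$ the nearest point projection and by $d^S$ the signed distance, and we extend $N^S$ as $\nabla d^S$.

\begin{definition}
Let $\I$ be the set of all $f\in X(\Sigma,\R^3)$ such that $g_f\ge c_f\,\bar g$ almost everywhere for some $c_f>0$, and such that \eqref{eq:bc} holds in the sense of traces. For $f\in\I$, let $T_f$ be the space of all $\varphi\in X(\Sigma,\R^3)$ satisfying the linearization of \eqref{eq:bc}, that is,
\begin{equation}\label{eq:lin}
\langle\varphi,N\rangle=0,\qquad \langle\nu,d\varphi(Z)\rangle=\langle\nu,DN^S(f)\varphi\rangle\qquad\text{on }\partial\Sigma .
\end{equation}
Here $N=N^S\circ f$, and $Z=\pm\eta_f$ is determined by $df(Z)=N$.
\end{definition}

For $f\in\I$ and $\varphi\in X$, the derivative of $\W(f+t\varphi)$ at $t=0$ is
\begin{equation}\label{eq:var}
\W'(f)\varphi=\int_\Sigma\Big(\tfrac12H\langle\nu,\Delta_g\varphi\rangle-\big(HA^{ij}-\tfrac14H^2g^{ij}\big)\langle\partial_if,\partial_j\varphi\rangle\Big)\dd\mu .
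\end{equation}
If moreover $f\in W^{4,2}$ and $\varphi\in T_f$, integration by parts gives
\begin{equation}\label{eq:var2}
\W'(f)\varphi=\int_\Sigma\langle\nabla\W(f),\varphi\rangle\dd\mu-\frac12\int_{\partial\Sigma}\big(\partial_{\eta_f}H+A^S(\nu,\nu)H\big)\langle\nu,\varphi\rangle\dd s;
\end{equation}
see \cite[Theorem~1]{AK} and \cite[Appendix~C]{DRSS}. As in \cite{KLL}, we measure variations with the metric and connection of $g_f$. For $1\le p\le2$ put
\[
\|\varphi\|_{f,p}=\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^2(\mu_f)}+\|\nabla^2\varphi\|_{L^p(\mu_f)},\qquad
\|\varphi\|_{f,X}=\|\varphi\|_{f,2}+\|\nabla\varphi\|_{L^\infty}.
\]
For $f=\bar f$ these are equivalent to the norms of $W^{2,p}$ and $X$. With $\frac1p+\frac1q=1$, define
\begin{align*}
\|\W'(f)\|_{-2,q}&=\sup\{\W'(f)\varphi\mid\varphi\in T_f,\ \|\varphi\|_{f,p}\le1\}\in[0,\infty],\\
\|\W'(f)\|_{X^*}&=\sup\{\W'(f)\varphi\mid\varphi\in T_f,\ \|\varphi\|_{f,X}\le1\}.
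\end{align*}
These quantities are invariant under \emph{reparametrizations}, by which we mean orientation preserving bi-Lipschitz homeomorphisms of $\Sigma$ of class $W^{2,2}$.

Our main result requires no Lipschitz bound, no lower bound on the metric, and no third order boundary condition.

\begin{theorem}\label{thm:main}
There is $\theta\in(0,\frac12]$ with the following property. For every $q\in(2,\infty]$ there are $C,\sigma>0$ such that every $f\in\I$ with
\begin{equation}\label{eq:nbhd}
\|f-\bar f\|_{W^{2,2}}<\sigma,\qquad \W(f)<\W(\bar f)+\sigma
\end{equation}
satisfies
\begin{equation}\label{eq:main}
|\W(f)-\W(\bar f)|^{1-\theta}\le C\|\W'(f)\|_{-2,q}.
\end{equation}
\end{theorem}

If $f\in\I\cap W^{4,2}$ satisfies \eqref{eq:nbc}, then $\|\W'(f)\|_{-2,q}\le\|\nabla\W(f)\|_{L^1(\mu_f)}$ by \eqref{eq:var2}. Hence \eqref{eq:old} holds on the whole neighborhood \eqref{eq:nbhd}, even with $L^1$ in place of $L^2$. Nothing is lost in the exponent: every $\theta$ for which \eqref{eq:old} holds is admissible here and below, see Remark~\ref{rem:exp}.

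The endpoint $q=2$ is reached when the Gauss maps are uniformly close. This covers in particular a full neighborhood of $\bar f$ in $X$.

\begin{theorem}\label{thm:end}
With the same $\theta$, there are $C,\sigma_1>0$ such that every $f\in\I$ with
\begin{equation}\label{eq:nbhd2}
\|f-\bar f\|_{L^\infty}+\|\nu_f-\bar\nu\|_{L^\infty}<\sigma_1,\qquad\W(f)\le\W(\bar f)+1
\end{equation}
satisfies
\begin{align}
|\W(f)-\W(\bar f)|^{1-\theta}&\le C\|\W'(f)\|_{-2,2},\label{eq:end}\\
|\W(f)-\W(\bar f)|&\le C\|\W'(f)\|_{X^*}.\label{eq:endX}
\end{align}
\end{theorem}

Both theorems are sharp, at every critical point $\bar f$.

\begin{theorem}\label{thm:sharp}
Let $\sigma>0$. For each of the following two lists of properties there is a family of smooth immersions $f_L$, $L\ge L_0$, which have these properties and agree with $\bar f$ outside an interior disc.
\begin{enumerate}[(a)]
\item $\|f_L-\bar f\|_X<\sigma$ and, with $c,C>0$ independent of $L$,
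\[
\frac cL\le\W(f_L)-\W(\bar f)\le\frac CL,\qquad\|\W'(f_L)\|_{X^*}\le\frac CL .
\]
\item $f_L$ satisfies \eqref{eq:nbhd}, $g_{f_L}\to\bar g$ uniformly, and
\[
\lim_{L\to\infty}\W(f_L)>\W(\bar f),\qquad\lim_{L\to\infty}\|\W'(f_L)\|_{-2,2}=0 .
\]
\end{enumerate}
\end{theorem}

By (a), the left side of \eqref{eq:endX} cannot be raised to any power less than one. Thus there is no {\L}ojasiewicz--Simon inequality for the pair $(X,X^*)$. By (b), Theorem~\ref{thm:main} is false for $q=2$.

For Theorem~\ref{thm:end} we modify the Gaussian coordinates of \cite{DRSS} so that \eqref{eq:bc} becomes a linear Neumann condition. We carry out the Lyapunov--Schmidt reduction of \cite{Sim83} only among regular graphs, and treat the rough directions by convexity.

Theorem~\ref{thm:main} then follows from a regularity theory up to the free boundary. Interior regularity of weak Willmore immersions is due to Rivi\`ere \cite{Riv}. Kuwert and Lamm \cite{KL} proved boundary regularity by reflection when $S$ is a plane. We need curved $S$ and a right-hand side in $W^{-2,q}$, and for this we test the first variation with infinitesimal spin transformations in the sense of \cite{KPP}. Spinor methods for Willmore surfaces of low regularity were used earlier in \cite{Sch,OS}. The estimates are made uniform by hole filling, as in \cite{Sim93}, on graph patches as in \cite{Lan}.

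The examples in Theorem~\ref{thm:sharp} rotate a small piece of $\bar f$ slowly across many scales. They are analogous to the Palais--Smale sequences for harmonic maps which lose energy in necks \cite{Par}. Palais--Smale sequences for $\W$ in $X^*$ were studied in \cite{BR}.

\subsection{Rigidity and quantitative stability}

The first application extends \cite[Corollary~1.4]{DRSS}, which concerns $W^{4,2}$-neighborhoods, to weak critical points in the energy topology.

\begin{corollary}\label{cor:rigid}
There is $\sigma>0$ such that every $f\in\I$ with \eqref{eq:nbhd} and $\W'(f)|_{T_f}=0$ is a reparametrization of a smooth free boundary Willmore immersion, and $\W(f)=\W(\bar f)$. In particular, $f$ is minimal if $\bar f$ is.
\end{corollary}

The second application is a counterpart of \cite[Corollary~1.6]{DRSS}, where closeness in $C^{4,\alpha}$ is assumed and the distance is measured in $C^4$.

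\begin{corollary}\label{cor:stab}
Suppose that $\bar f$ minimizes $\W$ among the smooth immersions with \eqref{eq:bc} and \eqref{eq:nbc} in some $C^4$-neighborhood. If $\sigma_1$ is small enough, then every $f\in\I$ with \eqref{eq:nbhd2} satisfies $\W(f)\ge\W(\bar f)$. Moreover, there are a reparametrization $\Psi$ and a free boundary Willmore immersion $f_*$ with $\W(f_*)=\W(\bar f)$ such that
\[
\|f\circ\Psi^{-1}-f_*\|_{W^{2,2}}\le C\big(\W(f)-\W(\bar f)\big)^\theta .
\]
\end{corollary}

We prove this estimate only on the neighborhood \eqref{eq:nbhd2}. For the round sphere \cite{DLM} and the Clifford torus \cite{BZ}, such estimates with $\theta=\frac12$ are known without an assumption on the Gauss map.

Theorem~\ref{thm:end} and Corollary~\ref{cor:stab} are proved at the end of Section~\ref{sec:graph}, Theorem~\ref{thm:main} and Corollary~\ref{cor:rigid} at the end of Section~\ref{sec:reg}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. We write $D_r(y)$ for a disc in $\R^2$, $D_r=D_r(0)$, and $D_r^+=D_r\cap\{x_2\ge0\}$.

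\section{The {\L}ojasiewicz--Simon inequality for Lipschitz graphs}\label{sec:graph}

In this section $\nabla$, $\Delta$ and the conormal $\eta$ refer to $\bar g$. We abbreviate
\[
\|v\|=\|v\|_{W^{2,2}},\qquad |v|_1=|v|+|\nabla v|,\qquad |v|_2=|v|_1+|\nabla^2v| .
\]

\subsection{Gaussian coordinates with a linear boundary condition}

\begin{lemma}\label{lem:coord}
There are $r_0>0$ and a smooth map $\Phi\colon\Sigma\times(-r_0,r_0)\to\R^3$ with invertible differential such that:
\begin{enumerate}[(i)]
\item $\Phi(\cdot,0)=\bar f$, and $\kappa:=\langle\partial_r\Phi(\cdot,0),\bar\nu\rangle$ is positive on $\Sigma$ and equal to $1$ on $\partial\Sigma$;
\item on $\partial\Sigma\times(-r_0,r_0)$ we have $\Phi\in S$ and $\partial_\eta\Phi=\pm N^S\circ\Phi$;
\item $\Phi$ has a smooth extension to complex $r$ with $|r|<r_0$ which is holomorphic in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
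On a collar of $\partial\Sigma$, let $\pi$ be the nearest point projection onto $\partial\Sigma$, and set
\[
y(x,r)=\Pi^S\big(\Pi^S(\bar f(x))+r\bar\nu(\pi(x))\big),\qquad
\Phi_S(x,r)=y(x,r)+d^S(\bar f(x))\,N^S(y(x,r)).
\]
Then $\Phi_S(\cdot,0)=\bar f$. On $\partial\Sigma$ we have $d^S\circ\bar f=0$, $\partial_\eta\bar f=\pm N^S\circ\bar f$ and $\partial_\eta\pi=0$. Hence $\partial_\eta y=0$ there for all $r$. So $\Phi_S$ satisfies (ii), and $\partial_r\Phi_S(\cdot,0)=\bar\nu$ on $\partial\Sigma$. Put $\Phi=\zeta\Phi_S+(1-\zeta)(\bar f+r\bar\nu)$, where the cutoff $\zeta(x)$ equals $1$ near $\partial\Sigma$. If $\zeta$ is supported in a thin enough collar, then $\kappa>0$, so $D\Phi$ is invertible for small $r$. Property (iii) holds because $\Pi^S$ and $N^S$ are analytic.
\end{proof}

For $w\in X(\Sigma,\R)$ with $\|w\|_{L^\infty}<r_0$, let $f_w=\Phi(\cdot,w(\cdot))$. The tangent planes of $f_w$ consist of the vectors $D\Phi(e,\partial_ew)$, $e\in T\Sigma$, while $N^S=\pm D\Phi(\eta,0)$ along the boundary. Therefore $f_w\in\I$ if and only if $w$ lies in
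\[
V:=\{w\in X(\Sigma,\R)\mid\partial_\eta w=0\text{ on }\partial\Sigma\}.
\]
Put $\E(w)=\W(f_w)$. For $w,h\in V$ we get
\begin{equation}\label{eq:phi}
\varphi_h:=h\,\partial_r\Phi(\cdot,w)\in T_{f_w},\qquad\E'(w)h=\W'(f_w)\varphi_h .
\end{equation}

\begin{lemma}\label{lem:graph}
For every $\delta>0$ there is $\sigma_1>0$ such that each $f\in\I$ with $\|f-\bar f\|_{L^\infty}+\|\nu_f-\bar\nu\|_{L^\infty}<\sigma_1$ has the form $f=f_w\circ\Psi$, where $\Psi$ is a reparametrization, $w\in V$ and $\|w\|_{W^{1,\infty}}<\delta$.
\end{lemma}

\begin{proof}
Attach a collar to $\Sigma$ to obtain an open surface $\hat\Sigma$, and extend $\Phi$ smoothly. Let $(\Psi(x),u(x))$ be the unique preimage of $f(x)$ under $\Phi$ near $(x,0)$. Then $\Psi\colon\Sigma\to\hat\Sigma$ and $u$ are of class $X$, the map $\Psi$ is $C\sigma_1$-close to the inclusion, and $|u|\le C\sigma_1$. By Lemma~\ref{lem:coord}(ii), $d^S\circ\Phi$ is a defining function for $\partial\Sigma\times(-r_0,r_0)$ near this set, so $\Psi(\partial\Sigma)\subset\partial\Sigma$.

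The oriented tangent planes of $(\Psi,u)$ are $C\sigma_1$-close to horizontal. Thus $\det d\Psi>0$, $|du(e)|\le C\sigma_1|d\Psi(e)|$ and $|d\Psi(e)|\ge c|df(e)|$ almost everywhere. By Lemma~\ref{lem:bilip}, $\Psi$ is locally bi-Lipschitz. Hence the number of preimages of a point of $\hat\Sigma\setminus\partial\Sigma$ equals the mapping degree, which is locally constant. Comparison with the inclusion away from $\partial\Sigma$ shows that it is $1$ inside $\Sigma$ and $0$ outside. Since $\Psi$ is open on the interior of $\Sigma$, it maps the interior bijectively onto itself. So $\Psi$ is a local homeomorphism of $\Sigma$, and hence a covering with one sheet. Now take $w=u\circ\Psi^{-1}$.
\end{proof}

\subsection{Reduction to finite dimensions}

The mean curvature of $f_w$ is affine in $\nabla^2w$. Consequently
\begin{equation}\label{eq:lagr}
\E(w)=\int_\Sigma\big(a(x,w,\nabla w)\cdot\nabla^2w+b(x,w,\nabla w)\big)^2\dd\bar\mu,\qquad a(x,0,0)=\tfrac12\kappa\,\bar g^{-1},
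\end{equation}
with smooth $a$ and $b$. In particular, $\E$ is smooth on the set of all $w\in V$ with small Lipschitz norm. The $W^{2,2}$-estimate for the Neumann Laplacian and interpolation give, for $v\in V$,
\[
\E''(0)[v,v]\ge\frac12\int_\Sigma\kappa^2(\Delta v)^2\dd\bar\mu-C\|v\|\,\|v\|_{W^{1,2}}\ge c\|v\|^2-C\|v\|_{L^2}^2 .
\]
Let $\K$ be the span of the first $m$ Neumann eigenfunctions of $\Delta$, let $P_\K$ be the $L^2$-projection onto $\K$, and put $V^\perp=V\cap\ker P_\K$. We fix $m$ so large that, for some $c_0>0$,
\begin{equation}\label{eq:coerc}
\E''(0)[v,v]\ge c_0\|v\|^2\qquad\text{for all }v\in V^\perp .
\end{equation}

\begin{lemma}\label{lem:red}
There is an analytic map $z$ from a neighborhood of $0$ in $\K$ to $V\cap C^{4,1/2}$ with $z(0)=0$, $P_\K z(\xi)=\xi$ and
\begin{equation}\label{eq:red}
\E'(z(\xi))v=0\qquad\text{for all }v\in V^\perp .
\end{equation}
Each $f_{z(\xi)}$ is smooth and satisfies \eqref{eq:nbc}. The analytic function $\E_0(\xi):=\E(z(\xi))$ satisfies $\|\nabla\W(f_{z(\xi)})\|_{L^2}\le C|\nabla\E_0(\xi)|$.
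\end{lemma}

\begin{proof}
By \eqref{eq:var2} and \eqref{eq:phi}, for small $w\in V\cap C^{4,1/2}$ and all $h\in V$,
\[
\E'(w)h=\int_\Sigma M(w)h\dd\bar\mu+\int_{\partial\Sigma}B(w)h\dd\bar s .
\]
Here $M(w)$ and $-B(w)$ are $\langle\nabla\W(f_w),\nu\rangle$ and the left side of \eqref{eq:nbc}, multiplied by positive functions of $(x,w,\nabla w)$. Both expressions are smooth in $x$ and, by Lemma~\ref{lem:coord}(iii), holomorphic in $w$ and its derivatives near zero. Thus
\[
(M,B)\colon V\cap C^{4,1/2}\to C^{0,1/2}(\Sigma)\times C^{1,1/2}(\partial\Sigma)
\]
is analytic near $0$, and it vanishes at $0$. Up to compact lower order terms, its derivative at $0$ is $h\mapsto\frac12(\kappa^2\Delta^2h,-\partial_\eta\Delta h)$. By Schauder theory for two successive Neumann problems, this operator is Fredholm of index zero.

Consider the map $(\xi,y)\mapsto\big((1-P_\K)M(\xi+y),B(\xi+y)\big)$ for $\xi\in\K$ and $y\in V^\perp\cap C^{4,1/2}$, with values in $(C^{0,1/2}\cap\ker P_\K)\times C^{1,1/2}$. Its $y$-derivative at the origin again has index zero. If $y$ is in the kernel, then $\E''(0)[y,y]=0$, so $y=0$ by \eqref{eq:coerc}. The analytic implicit function theorem yields $z(\xi)=\xi+y(\xi)$ with $M(z(\xi))\in\K$ and $B(z(\xi))=0$. This gives \eqref{eq:red}, \eqref{eq:nbc} and $\nabla\E_0(\xi)=M(z(\xi))$, and hence the last assertion.

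Finally, suppose that $z(\xi)\in C^{k,1/2}$ with $k\ge4$. Since $\K\subset C^\infty$, Schauder theory for the Neumann problem satisfied by $H$ gives $H\in C^{k-1,1/2}$. The equation of prescribed mean curvature with $\partial_\eta z(\xi)=0$ then gives $z(\xi)\in C^{k+1,1/2}$. So $z(\xi)$ is smooth.
\end{proof}

By \cite{Loj}, there is $\theta\in(0,\frac12]$ such that, for small $\xi$,
\begin{equation}\label{eq:loj}
|\E_0(\xi)-\E_0(0)|^{1-\theta}\le C|\nabla\E_0(\xi)| .
\end{equation}
This is the exponent in all our results.

\begin{remark}\label{rem:exp}
If \eqref{eq:old} holds with some exponent $\theta\in(0,\frac12]$, then applying it to $f_{z(\xi)}$ gives \eqref{eq:loj} with the same exponent.
\end{remark}

In the next proposition smallness is required only in $W^{1,\infty}$, while all errors are measured in $W^{2,2}$.

\begin{proposition}\label{prop:convex}
There are $\delta,c,C>0$ with the following property. Let $w\in V$ with $\|w\|_{W^{1,\infty}}<\delta$, and put $\xi=P_\K w$ and $v=w-z(\xi)\in V^\perp$. Then
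\begin{gather}
c\|v\|^2\le\E(w)-\E_0(\xi)\le C\|v\|^2,\qquad\E'(w)v\ge c\|v\|^2,\label{eq:conv1}\\
|\E'(w)(z'(\xi)k)-\E_0'(\xi)k|\le C\|v\|^2|k|\qquad\text{for all }k\in\K .\label{eq:conv2}
\end{gather}
\end{proposition}

\begin{proof}
Write $z=z(\xi)$. We have $\|z\|_{C^2}+\|v\|_{W^{1,\infty}}\le C\delta$. Let $\tilde w=sz+tv$ with $s,t\in[0,1]$. For small $\delta$ we have $|v|_1\le1$ and $|\nabla^2\tilde w|\le1+|\nabla^2v|$, and therefore
\begin{equation}\label{eq:absorb}
(1+|\nabla^2\tilde w|)\,|v|_1\le2|v|_2 .
\end{equation}
The integrand in \eqref{eq:lagr} is a quadratic polynomial in $\nabla^2w$. With $U=1+|\nabla^2\tilde w|$, its third derivative at $\tilde w$ in the directions $v,v,h$ is thus bounded by a constant times
\[
\big(U|v|_1+|\nabla^2v|\big)^2|h|_1+\big(U|v|_1+|\nabla^2v|\big)|v|_1|\nabla^2h| .
\]
By \eqref{eq:absorb}, it follows that
\begin{equation}\label{eq:third}
|\E'''(\tilde w)[v,v,v]|\le C\delta\|v\|^2,\qquad|\E'''(\tilde w)[v,v,h]|\le C\|h\|_{C^2}\|v\|^2\quad\text{for }h\in V\cap C^2 .
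\end{equation}
Integrating along the segment from $0$ to $z+tv$, we obtain $|\E''(z+tv)[v,v]-\E''(0)[v,v]|\le C\delta\|v\|^2$. For small $\delta$, by \eqref{eq:coerc}, the second derivative of $t\mapsto\E(z+tv)$ lies between $\frac12c_0\|v\|^2$ and $C\|v\|^2$ on $[0,1]$. The first derivative vanishes at $t=0$ by \eqref{eq:red}. This proves \eqref{eq:conv1}.

Let $h=z'(\xi)k$. Then $\E'(z)h=\E_0'(\xi)k$, and differentiating \eqref{eq:red} in $\xi$ gives $\E''(z)[v,h]=0$. Taylor's formula for $t\mapsto\E'(z+tv)h$ and \eqref{eq:third} now yield \eqref{eq:conv2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
By Lemma~\ref{lem:graph} and invariance under reparametrization, we may assume that $f=f_w$, with $w,\xi,v$ as in Proposition~\ref{prop:convex}. The energy bound and \eqref{eq:conv1} give $\|v\|+\|w\|\le C$. The metrics $g_f$ and $\bar g$ are uniformly equivalent, and their connections differ by at most $C(1+|\nabla^2w|)$. Hence the fields in \eqref{eq:phi} satisfy
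\[
|\varphi_h|+|d\varphi_h|\le C|h|_1,\qquad|\nabla_{g_f}^2\varphi_h|\le C\big(|h|_2+|\nabla^2w|\,|h|_1\big).
\]
With \eqref{eq:absorb} we find $\|\varphi_v\|_{f,2}\le C\|v\|$ and $\|\varphi_v\|_{f,X}\le C$. For $h=z'(\xi)k$ we find $\|\varphi_h\|_{f,X}\le C|k|$. So \eqref{eq:conv1} and \eqref{eq:conv2} imply
\begin{equation}\label{eq:key}
\|v\|\le C\|\W'(f)\|_{-2,2},\qquad\|v\|^2+|\nabla\E_0(\xi)|\le C\|\W'(f)\|_{X^*}\le C\|\W'(f)\|_{-2,2}.
\end{equation}
On the other hand, \eqref{eq:conv1} and \eqref{eq:loj} give
\[
|\W(f)-\W(\bar f)|\le C\|v\|^2+C|\nabla\E_0(\xi)|^{1/(1-\theta)}.
\]
Since $\|v\|$ and $|\nabla\E_0(\xi)|$ are bounded and $\theta\in(0,\frac12]$, both \eqref{eq:end} and \eqref{eq:endX} follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Write $f=f_w\circ\Psi$ as above, and let $d=\W(f)-\W(\bar f)\le1$. By Lemma~\ref{lem:red} and the hypothesis, $\E_0\ge\E_0(0)$ near $0$. Hence \eqref{eq:conv1} gives
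\[
d\ge c\|v\|^2+\big(\E_0(\xi)-\E_0(0)\big),
\]
where both terms are nonnegative. Along the negative gradient flow of $\E_0$, inequality \eqref{eq:loj} gives $-\frac{d}{dt}(\E_0-\E_0(0))^\theta\ge c|\dot\xi|$ as long as $\E_0>\E_0(0)$. So the flow line starting at $\xi$ has length at most $C(\E_0(\xi)-\E_0(0))^\theta$. It stays near $0$ and converges to a critical point $\xi_*$, and $\E_0(\xi_*)=\E_0(0)$ by \eqref{eq:loj}. By Lemma~\ref{lem:red}, $f_*=f_{z(\xi_*)}$ is a free boundary Willmore immersion. Finally,
\[
\|f_w-f_*\|\le C\|w-z(\xi_*)\|\le C\|v\|+C|\xi-\xi_*|\le Cd^\theta .\qedhere
\]
\end{proof}

\section{The {\L}ojasiewicz--Simon inequality in the energy topology}\label{sec:reg}

We show that a bound on $\|\W'(f)\|_{-2,q}$ with $q>2$ turns \eqref{eq:nbhd} into \eqref{eq:nbhd2}. The two propositions of this section use only that $S$ is smooth.

\subsection{Continuity of the Gauss map up to the free boundary}

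We use two classical results.

First, let $g$ be a measurable Riemannian metric on $\R^2$ whose eigenvalues have bounded ratio. Let $P$ be the $L^2(g)$-orthogonal projection of one-forms onto exact one-forms. By Meyers' theorem \cite{Mey}, $P$ is bounded on $L^t(\R^2)$ for $t$ in a neighborhood of $2$. The neighborhood and the bounds depend only on the eigenvalue ratio.

Second, by \cite{CLMS}, the duality of $\mathcal H^1$ and $\mathrm{BMO}$, and Poincar\'e's inequality, we have for bounded $a$ and $1<t<\infty$
\begin{equation}\label{eq:clms}
\Big|\int_{\R^2}a\,db\wedge dc\Big|\le C_t\|Da\|_{L^2}\|Db\|_{L^t}\|Dc\|_{L^{t/(t-1)}} .
\end{equation}

\begin{proposition}\label{prop:cont}
Let $f\in\I$ with $\|\W'(f)\|_{-2,q}<\infty$ for some $q>2$. Then $\nu\in W^{1,s}(\Sigma)$ for some $s>2$. In particular, $\nu$ is continuous on $\Sigma$.
\end{proposition}

\begin{proof}
We work near a boundary point, in a positive chart onto $D_1^+$, and put $I=D_1\cap\{x_2=0\}$. At interior points one uses full discs, takes $Q=1$ below, and omits the reflection and Step~3. The constants may depend on $f$ and on the chart.

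Identify $\R^3$ with the imaginary quaternions, so that $ab=-\langle a,b\rangle+a\times b$ for $a,b\in\R^3$. For an $\HH$-valued one-form $\gamma$, let $(\gamma_1,\gamma_2)$ be its components in a positive $g$-orthonormal frame, and let $*\gamma$ be the form with components $(\gamma_2,-\gamma_1)$. Let $(e_1,e_2)$ be the components of $df$. For an $\HH$-valued function $\lambda=\lambda_0+\vec\lambda$, define $\D\lambda$ by $d\lambda\wedge df=\D\lambda\dd\mu$. From $\nu e_1=e_2$ and $\nu e_2=-e_1$ we get
\begin{equation}\label{eq:alg}
\begin{gathered}
\gamma\wedge df=(\gamma_1+\gamma_2\nu)e_2\dd\mu=\big((*\gamma)\nu\big)\wedge df,\qquad|\gamma+(*\gamma)\nu|_g=\sqrt2\,|\gamma_1+\gamma_2\nu|,\\
(**df)\nu=*df,\qquad(*df)\wedge df=-2\dd\mu,\qquad\D\nu=-H\nu .
\end{gathered}
\end{equation}

\emph{Step 1: solving $\D\lambda=F$ up to lower order terms.}
If the chart is small, there is a Lipschitz field $Q$ of unit quaternions with $QNQ^{-1}=\mathbf k$. Put $\tilde\nu=Q\nu Q^{-1}$. Let $\mathcal R(x_1,x_2)=(x_1,-x_2)$, and define $\mathcal S\gamma=\mathbf k(\mathcal R^*\gamma)\mathbf k^{-1}$ for functions and forms. Extend $g$ to $D_1$ by $\mathcal R^*g=g$, and by the Euclidean metric outside $D_1$. Extend $\tilde\nu$ to $D_1$ by $\mathcal S\tilde\nu=-\tilde\nu$. This creates no jump, because $\tilde\nu\perp\mathbf k$ on $I$. Then extend $\tilde\nu$ to $\R^2$ by inversion in $\partial D_1$. Shrinking and rescaling the chart makes $\|D\tilde\nu\|_{L^2(\R^2)}$ as small as we wish, without increasing the eigenvalue ratio of $g$.

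Set $\J\gamma=(*\gamma)\tilde\nu$. Then $\J^2=1$. The map $\mathcal S$ commutes with $P$, and it commutes with $\J$ because $\mathcal R^*$ anticommutes with $*$. Fix $s\in(2,q]$ and $p=s/(s-1)$ such that $P$ is bounded on $L^s$ and $L^p$. The $L^2(g)$-product of $\J d\lambda$ and $d\lambda'$ is a sum of terms $\pm\int\tilde\nu^a\,d\lambda^b\wedge d\lambda'^c$. By \eqref{eq:clms} we may therefore assume that $P\J P$ has norm at most $\frac12$ on $L^p$, $L^2(g)$ and $L^s$. Then $1+P\J P$ is inverted on all three spaces by the same Neumann series. Since $P^\perp:=1-P=*P*^{-1}$, the operator $P^\perp\J P^\perp$ also has norm at most $\frac12$ on $L^2(g)$.

Let $F$ be a bounded real function supported in $D_{1/4}^+$. Put $h=-FQ(*df)Q^{-1}$, and extend $h$ by $\mathcal Sh=h$ and by zero. By \eqref{eq:alg}, $\J h=h$. Let $\gamma=(1+P\J P)^{-1}Ph$, so that $P\gamma=\gamma$ and $\mathcal S\gamma=\gamma$. The form $\gamma'=(1+\J)\gamma-h$ satisfies $P\gamma'=0$ and $\J\gamma'=\gamma'$. Thus $\gamma'=P^\perp\J P^\perp\gamma'$, which forces $\gamma'=0$. By \eqref{eq:alg} this means
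\[
\gamma\wedge(Q\,df\,Q^{-1})=F\dd\mu\qquad\text{on }D_1^+ .
\]
Write $\gamma=d\tilde\lambda$, where $\tilde\lambda$ has mean zero on $D_1$. Then $\mathcal S\tilde\lambda=\tilde\lambda$, so $\tilde\lambda\in\operatorname{span}(1,\mathbf k)$ on $I$. Let $\lambda=\zeta Q^{-1}\tilde\lambda Q$, where the cutoff $\zeta$ equals $1$ on $D_{1/4}$ and is supported in $D_{1/2}$. Then $|\D\lambda-F|\le C|\tilde\lambda|$. With $p^*=2p/(2-p)>2$, we conclude that $\lambda\in W^{1,s}(D_1^+)$ and
\begin{equation}\label{eq:lambda}
\vec\lambda\parallel N\ \text{ on }I,\qquad\|\lambda\|_{W^{1,p}}+\|\D\lambda-F\|_{L^{p^*}}\le C\|F\|_{L^p}.
\end{equation}

\emph{Step 2: an almost conformal variation.}
Let $Y=W^{1,2}\cap L^\infty$, and define
\[
\omega=\operatorname{Im}(\lambda\,df)=\lambda_0\,df+\vec\lambda\times df .
\]
Then $\omega\in Y$, since $\lambda\in W^{1,s}$. As $\|\,|\lambda|\,|D^2f|\,\|_{L^p}\le\|\lambda\|_{L^{p^*}}\|D^2f\|_{L^2}$, we have $\|\omega\|_{W^{1,p}}\le C\|F\|_{L^p}$. Because $F$ is real, $d\omega=\operatorname{Im}(\D\lambda-F)\dd\mu$. The Newton potential therefore provides a one-form $\rho_0$ with $d\rho_0=-d\omega$ and $\|\rho_0\|_{W^{1,p^*}}\le C\|F\|_{L^p}$.

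Take the primitive of $\omega+\rho_0$ with mean zero on $D_1^+$, and multiply it by a cutoff which equals $1$ on $D_{1/2}$ and is supported in $D_{3/4}$. Since $W^{2,p}\subset W^{1,p^*}\subset Y$, we obtain $\varphi_1\in X$ with
\begin{equation}\label{eq:phi1}
d\varphi_1=\omega+\rho_1,\qquad\|\varphi_1\|_Y+\|\rho_1\|_Y\le C\|F\|_{L^p}.
\end{equation}

\emph{Step 3: correction of the boundary values.}
Traces of functions in $Y$ lie in the algebra $Y_I=W^{1/2,2}\cap L^\infty(I)$. On $I$ we have $\vec\lambda\parallel N$, and hence $\langle\omega(\partial_1),N\rangle=0$ and $\langle\omega(Z),\nu\rangle=0$. Write $Z=Z^1\partial_1+Z^2\partial_2$. Since $Z$ is a unit conormal, $|Z^2|$ is bounded below. Define on $I$
\[
c_0=-\langle\varphi_1,N\rangle N,\qquad
c_1=\frac1{Z^2}\big\langle\nu,\;DN^S(f)(\varphi_1+c_0)-\rho_1(Z)-Z^1\partial_1c_0\big\rangle\,\nu .
\]
The form $\omega$ does not contribute to $\partial_1c_0$. So \eqref{eq:phi1} bounds $c_0$, $\partial_1c_0$ and $c_1$ in $Y_I$ by $C\|F\|_{L^p}$. Let $m$ be an even mollifier on $\R$ and $m_t=t^{-1}m(\cdot/t)$. Let $\chi$ be the function
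\[
(m_{x_2}*c_0)(x_1)+x_2\,(m_{x_2}*c_1)(x_1),
\]
multiplied by a cutoff which equals $1$ on $D_{3/4}$ and is supported in $D_1$. The first derivatives of the displayed function are convolutions of $\partial_1c_0$ and $c_1$ with smooth kernels at scale $x_2$. Hence $\|\chi\|_X\le C\|F\|_{L^p}$, and $\chi=c_0$, $\partial_2\chi=c_1$ on $I$. By the choice of $c_0$ and $c_1$, the field $\varphi=\varphi_1+\chi$ satisfies \eqref{eq:lin}. Thus
\[
\varphi\in T_f,\qquad d\varphi=\omega+\rho,\qquad\|\rho\|_Y+\|\varphi\|_{W^{2,p}}\le C\|F\|_{L^p}.
\]
The Christoffel symbols of $g$ lie in $L^2$, and $D\varphi$ is controlled in $L^{p^*}$. So also $\|\varphi\|_{f,p}\le C\|F\|_{L^p}$.

\emph{Step 4: higher integrability.}
The right side of \eqref{eq:var} is linear in the one-form $d\varphi$, with $\Delta_g\varphi=\operatorname{div}_gd\varphi$. The contribution of $\rho$ is at most $C\|\rho\|_Y$. For $\omega$ we compute
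\[
\langle\nu,\operatorname{div}_g\omega\rangle=\lambda_0H+\operatorname{Re}\D\lambda,
\]
and the symmetric part of $\langle\partial_if,\omega(\partial_j)\rangle$ is $\lambda_0g_{ij}$. The terms containing $\lambda_0H^2$ cancel, so $\omega$ contributes exactly $\frac12\int H\operatorname{Re}\D\lambda\dd\mu$. Since $\|\W'(f)\|_{-2,s}<\infty$, it follows with \eqref{eq:lambda} that
\[
\Big|\int HF\dd\mu\Big|\le2|\W'(f)\varphi|+C\|F\|_{L^p}\le C\|F\|_{L^p}.
\]
As $F$ was arbitrary, $H\in L^s(D_{1/4}^+)$.

Finally, let $\zeta$ be a radial cutoff supported in $D_{1/4}$, and put $h'=(1+\J)d(\zeta\tilde\nu)$. By \eqref{eq:alg} we have $|h'|\le C(1+|H|)$ on $D_{1/4}^+$. By symmetry, $h'\in L^2\cap L^s(\R^2)$. Hence $d(\zeta\tilde\nu)=(1+P\J P)^{-1}Ph'\in L^s$.
\end{proof}

\subsection{A uniform H\"older estimate}

Let $d_f(x,x')$ be the infimum of the lengths of $f\circ\gamma$ over all paths $\gamma$ in $\Sigma$ from $x$ to $x'$, and let $B_r^f(x)$ denote the corresponding balls. By Lemma~\ref{lem:bilip}, $d_f$ induces the topology of $\Sigma$.

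\begin{proposition}\label{prop:holder}
Let $q>2$, $C_0>0$, and let $S_0\subset S$ be compact. There are $\varepsilon_0,\rho_0,\alpha,c,C>0$ with the following property. Suppose that $f\in\I$ satisfies $f(\partial\Sigma)\subset S_0$, $\|\W'(f)\|_{-2,q}\le1$, and
\begin{equation}\label{eq:noconc}
\int_U|A|^2\dd\mu\le\varepsilon_0^2+C_0\,\mu(U)\qquad\text{for all measurable }U\subset\Sigma .
\end{equation}
Then $|\nu(x)-\nu(x')|\le Cd_f(x,x')^\alpha$ and $\mu(B_r^f(x))\ge cr^2$ for all $x,x'\in\Sigma$ and $r\le\rho_0$.
\end{proposition}

\begin{proof}
Let $\delta>0$ be a small constant, to be fixed in Step~2. Call $\rho>0$ \emph{good} if $|\nu(x)-\nu(x')|\le\delta$ whenever $d_f(x,x')\le\rho$. By Proposition~\ref{prop:cont}, all sufficiently small $\rho$ are good. Let $\rho\le\rho_0\le\delta$ be good. We shall show that $2\rho$ is good.

\emph{Step 1: graph patches.}
For $x\in\partial\Sigma$, let $\Gamma$ parametrize $S$ as a graph over $T_{f(x)}S$, and use the ambient coordinates
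\[
\Theta(y_1,y_2,y_3)=\Gamma(y_1,y_3)\pm y_2N^S(\Gamma(y_1,y_3)).
\]
We arrange that $\Theta(0)=f(x)$, that $D\Theta(0)$ is orthogonal, and that $\partial_3\Theta(0)=\nu(x)$. In this case put $R=\rho/4$. If instead $d_f(x,\partial\Sigma)\ge\rho/100$, let $\Theta$ be a rigid motion with the same normalization, and put $R=\rho/200$.

On $B_\rho^f(x)$, the tangent planes of $\Theta^{-1}\circ f$ are $C\delta$-close to horizontal. By Lemma~\ref{lem:bilip}, the first two components of $\Theta^{-1}\circ f$ form a locally bi-Lipschitz map of class $W^{2,2}$. This map changes $d_f$-lengths by a factor $1+O(\delta)$. In the boundary case it sends $\partial\Sigma$ into the axis $\{y_2=0\}$. Being locally injective, it sends small neighborhoods of boundary points onto one-sided neighborhoods. We choose the sign in $\Theta$ so that the side at $x$ is $\{y_2\ge0\}$.

Lift first the segment $(-R,R)\times\{0\}$, and then the vertical segments issuing from it. This represents a neighborhood of $x$ as a graph $\Theta(y,u(y))$ over $D_R^+$ in the boundary case, and over $D_R$ in the interior case. We have
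\[
u\in W^{2,2}\cap C^1,\qquad|y|+|u|+|Du|\le C\delta,\qquad|D^2u|\le C(1+|A|).
\]
In the boundary case \eqref{eq:bc} says that $\partial_2u=0$ on the axis, and we extend $u$ evenly to a function in $W^{2,2}(D_R)$. Every $d_f$-ball of radius $\rho/1000$ lies in the part of such a patch over $D_{R/4}$.

\emph{Step 2: hole filling.}
Let $D_r(y)\subset D_R$. In the boundary case assume that this disc is centered on the axis or lies in $D_R^+$. Put $m(r)=\int_{D_r(y)}|D^2u|^2$. Let $\ell$ be the affine function for which $u-\ell$ and $D(u-\ell)$ have mean zero on $D_r(y)\setminus D_{r/2}(y)$. Let $\psi=\zeta(u-\ell)$, where $\zeta$ is a standard radial cutoff in $D_r(y)$ which equals $1$ on $D_{r/2}(y)$. Then $|\psi|\le C\delta r$ and $|D\psi|\le C\delta$. Poincar\'e's inequality on the annulus gives $\|D^2\psi\|_{L^2}^2\le Cm(r)$ and
\begin{equation}\label{eq:hole1}
\int\Delta u\,\Delta\psi=\int D^2u\cdot D^2\psi\ge m(r/2)-C\big(m(r)-m(r/2)\big).
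\end{equation}
If the disc is centered on the axis of a boundary patch, then $\psi$ is even. So in all cases $\varphi=\psi\,\partial_3\Theta(\cdot,u)$ belongs to $T_f$. We have $|\nabla_g^2\varphi|\le C(1+|D^2\psi|+|D^2u|)$. With $\beta=\min\{1-\frac2q,\frac12\}$, H\"older's inequality yields
\begin{equation}\label{eq:hole2}
|\W'(f)\varphi|\le\|\varphi\|_{f,p}\le Cr+Cr^\beta m(r)^{1/2}.
\end{equation}
As in \eqref{eq:lagr}, the energy density of the patch is $(a\cdot D^2u+b)^2$. The functions $a,b$ of $(y,u,Du)$ are uniformly bounded in $C^1$, and $|a-\frac12\mathrm{Id}|\le C\delta$. Therefore
\begin{equation}\label{eq:hole3}
\Big|\W'(f)\varphi-\frac12\int\Delta u\,\Delta\psi\Big|\le C\int\Big((1+\delta|D^2u|)|D^2\psi|+(1+|D^2u|^2)(|\psi|+|D\psi|)\Big).
\end{equation}
The integrals in \eqref{eq:hole3} extend over the patch, which by evenness changes them at most by a factor of two. Combining \eqref{eq:hole1}--\eqref{eq:hole3} with Young's inequality, we get
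\[
m(r/2)\le C_1\big(m(r)-m(r/2)\big)+\big(C_1\delta+\tfrac14\big)m(r)+Cr^{2\beta},
\]
with $C_1$ independent of $\delta$. We fix $\delta\le1/(4C_1)$, small enough for Step~1. Then
\[
m(r/2)\le\frac{C_1+1/2}{C_1+1}\,m(r)+Cr^{2\beta}.
\]
Iteration gives $m(r)\le C(r/r')^{2\alpha}(m(r')+r'^{2\alpha})$ for some $\alpha\in(0,\beta)$ and all admissible radii $r\le r'$. A disc which meets the axis lies in a disc of twice the radius centered on the axis. Moreover, $\|D^2u\|_{L^2(D_R)}\le C(\varepsilon_0+\rho)$ by \eqref{eq:noconc}. We conclude that
\[
\int_{D_r(y)}|D^2u|^2\le C\Big(\frac r\rho\Big)^{2\alpha}(\varepsilon_0+\rho^\alpha)^2\qquad\text{for all }y\in D_{R/2},\ r\le R/2 .
\]

\emph{Step 3: doubling the radius.}
By Morrey's Dirichlet growth theorem and Step~1,
\begin{equation}\label{eq:holder}
|\nu(x)-\nu(x')|\le C(\varepsilon_0+\rho^\alpha)\Big(\frac{d_f(x,x')}{\rho}\Big)^\alpha\qquad\text{if }d_f(x,x')<\frac{\rho}{1000}.
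\end{equation}
Subdividing paths, we obtain $|\nu(x)-\nu(x')|\le C(\varepsilon_0+\rho_0^\alpha)$ whenever $d_f(x,x')\le2\rho$. Choose $\varepsilon_0$ and $\rho_0$ so that this is at most $\delta$. Then $2\rho$ is good. Starting from $\rho=2^{-n}\rho_0$ with $n$ large, we find that $\rho_0$ is good. The assertions now follow from \eqref{eq:holder} and Step~1 with $\rho=\rho_0$.
\end{proof}

\subsection{From closeness in energy to closeness of the Gauss maps}

\begin{lemma}\label{lem:upgrade}
For $q>2$ and $\sigma_1>0$ there is $\sigma\in(0,1)$ such that every $f\in\I$ with \eqref{eq:nbhd} and $\|\W'(f)\|_{-2,q}\le1$ satisfies \eqref{eq:nbhd2}.
\end{lemma}

\begin{proof}
Let $f_k\in\I$ satisfy $f_k\to\bar f$ in $W^{2,2}$, $\limsup\W(f_k)\le\W(\bar f)$ and $\|\W'(f_k)\|_{-2,q}\le1$. Then $f_k\to\bar f$ uniformly. It suffices to show that $\nu_k\to\bar\nu$ uniformly along a subsequence. We may assume that $Df_k$ and $D^2f_k$ converge almost everywhere in $\Sigma$, and that the traces of $Df_k$ converge almost everywhere and in $L^2(\partial\Sigma)$. The densities $J_k=\dd\mu_k/\dd\bar\mu$ tend to $1$ in $L^1$.

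By dominated convergence, the boundary term in Lemma~\ref{lem:gb} converges. Since $|A|^2=H^2-2K$, it follows that
\[
\limsup_{k\to\infty}\int_\Sigma|A_k|^2J_k\dd\bar\mu\le\int_\Sigma|\bar A|^2\dd\bar\mu .
\]
Also $|A_k|^2J_k\to|\bar A|^2$ almost everywhere. By the lemmas of Fatou and Scheff\'e, this convergence holds in $L^1$. Hence $f_k$ satisfies \eqref{eq:noconc} with $C_0=1+\max|\bar A|^2$ for large $k$, and Proposition~\ref{prop:holder} applies.

Write $f_k=\Phi(\Psi_k,u_k)$ as at the beginning of the proof of Lemma~\ref{lem:graph}; this uses only uniform closeness. The maps $\Psi_k$ tend uniformly to the inclusion, and they are uniformly Lipschitz with respect to $d_{f_k}$. Therefore $|\bar\nu(x)-\bar\nu(x')|\le Cd_{f_k}(x,x')+o(1)$, uniformly in $x,x'$. Averaging over $B_r^{f_k}(x)$ with $r\le\rho_0$, we get
\[
|\nu_k(x)-\bar\nu(x)|\le Cr^\alpha+o(1)+Cr^{-2}\int_\Sigma|\nu_k-\bar\nu|J_k\dd\bar\mu .
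\]
The last integral tends to zero. Let first $k\to\infty$ and then $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sigma_1$ from Theorem~\ref{thm:end} and $\sigma$ from Lemma~\ref{lem:upgrade}. The left side of \eqref{eq:main} is bounded under \eqref{eq:nbhd}, so we may assume $\|\W'(f)\|_{-2,q}\le1$. Then \eqref{eq:end} holds by Lemma~\ref{lem:upgrade}. The area of $f$ is bounded by \eqref{eq:nbhd}. So H\"older's inequality gives $\|\varphi\|_{f,p}\le C\|\varphi\|_{f,2}$, and hence $\|\W'(f)\|_{-2,2}\le C\|\W'(f)\|_{-2,q}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
By Lemmas~\ref{lem:upgrade} and~\ref{lem:graph}, $f=f_w\circ\Psi$ with $w$ as in Proposition~\ref{prop:convex}. By \eqref{eq:key}, $w=z(\xi)$ and $\nabla\E_0(\xi)=0$. The claim follows from Lemma~\ref{lem:red} and \eqref{eq:loj}.
\end{proof}

\section{Optimality of the norms}\label{sec:sharp}

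After a rigid motion, we may write $\bar f(x)=(x,h(x))$ in an interior coordinate disc $D$ centered at $0$, where $h(0)=0$ and $Dh(0)=0$. We use the coordinates $x=r(\cos\phi,\sin\phi)$ and $t=\log(1/r)$. In this section $e_1,e_2,e_3$ is the standard basis, and $R_\vartheta$ is the rotation about $e_2$ with $R_\vartheta e_1=\cos\vartheta\,e_1+\sin\vartheta\,e_3$.

Fix $\Xi\in C^\infty(\R)$ with $\Xi=0$ on $(-\infty,1]$, $\Xi=1$ on $[2,\infty)$ and $\Xi'>0$ on $(1,2)$. For small $\varepsilon>0$ and large $L$, define
\[
\vartheta(t)=\Omega\,\Xi(t/L),\qquad\Omega=\begin{cases}\varepsilon&\text{in case (a),}\\ \varepsilon\sqrt L&\text{in case (b).}\end{cases}
\]
Let $f_L=R_{\vartheta(t)}\bar f$ on $D$ and $f_L=\bar f$ elsewhere. Outside the annulus $\mathcal A_L=\{L\le t\le2L\}$, the map $f_L$ is locally a rigid motion of $\bar f$. Put $\omega=\Omega/L$, so that $\omega\to0$ and $|\vartheta^{(j)}|\le C\omega L^{1-j}$ for $1\le j\le4$.

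\begin{lemma}\label{lem:twist}
For large $L$, the map $f_L$ is a smooth immersion. On $D$ we have
\begin{equation}\label{eq:metric}
|g_{f_L}-\bar g|\le C\omega,\qquad|Dg_{f_L}|\le C+C\omega^2r^{-1}\mathbf 1_{\mathcal A_L}.
\end{equation}
On $\mathcal A_L$ we have $\nu=R_\vartheta e_3+O(\omega+r)$ and, with a fixed smooth function $G_3$,
\begin{align}
rH&=(\vartheta''-2\vartheta')\cos\phi+O(\omega^3+r),\label{eq:H}\\
G:=r^3(\Delta_gH+|A^0|^2H)&=-4\vartheta''\cos\phi+G_3(\phi)\,\vartheta'^3+O\Big(\frac{\omega}{L^3}+\frac{\omega^3}{L}+\omega^5+r\Big).\label{eq:G}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_if_L=R_\vartheta\big(\partial_i\bar f+\partial_i\vartheta\,(-h,0,x_1)\big)$. Hence
\[
(g_{f_L})_{ij}=\bar g_{ij}+b_i\,\partial_j\vartheta+b_j\,\partial_i\vartheta+(x_1^2+h^2)\,\partial_i\vartheta\,\partial_j\vartheta,\qquad b_i=x_1\partial_ih-h\delta_{1i}.
\]
Since $|b|+r|Db|\le Cr^2$ and $r|D\vartheta|+r^2|D^2\vartheta|\le C\omega$, we obtain \eqref{eq:metric} and the formula for $\nu$.

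Fix $r_*=e^{-t_*}$ with $L\le t_*\le2L$. Near $|y|=1$, the map $y\mapsto r_*^{-1}R_{-\vartheta(t_*)}f_L(r_*y)$ differs by $O(r_*)$ in $C^4$ from
\[
y\mapsto R_{\vartheta(t_*-\log|y|)-\vartheta(t_*)}(y,0).
\]
For this model, the values of $H$ and $\Delta_gH+|A^0|^2H$ on $|y|=1$ are smooth functions of $\phi$ and of the four derivatives $\vartheta'(t_*),\dots,\vartheta''''(t_*)$. Replacing $\vartheta$ by $-\vartheta$ reflects the model in the horizontal plane and changes the sign of $H$. So both functions are odd in these derivatives, and their Taylor expansions have no terms of even order. The linear terms come from the normal variation $\vartheta x_1$ of the plane, for which
\[
r\Delta(\vartheta x_1)=(\vartheta''-2\vartheta')\cos\phi,\qquad r^3\Delta^2(\vartheta x_1)=(\vartheta''''-4\vartheta'')\cos\phi .
\]
Every cubic monomial other than $\vartheta'^3$ is $O(\omega^3/L)$. This proves \eqref{eq:H} and \eqref{eq:G}.
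\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
On $\mathcal A_L$ we have $\dd\mu=J_L\,r^2\dd t\dd\phi$, where $J_L\to1$ uniformly. By \eqref{eq:H},
\begin{equation}\label{eq:energy}
\W(f_L)-\W(\bar f)=(\pi+o(1))\,\frac{\Omega^2}{L}\int_1^2\Xi'^2\dd\tau .
\end{equation}
The difference $f_L-\bar f$ is supported in $\{t\ge L\}$, and $|D^2(f_L-\bar f)|\le C+C\omega r^{-1}\mathbf 1_{\mathcal A_L}$. Thus
\[
\|f_L-\bar f\|_{W^{2,2}}^2\le C\Omega^2/L+Ce^{-2L},\qquad\|f_L-\bar f\|_{W^{1,\infty}}\le C\Omega .
\]
For small $\varepsilon$, these estimates together with \eqref{eq:metric} and \eqref{eq:energy} give all assertions except those on $\W'(f_L)$.

Let $\varphi\in T_{f_L}$. By \eqref{eq:var2}, $\W'(f_L)\varphi$ is the integral of $\langle\nabla\W(f_L),\varphi\rangle$ over $\mathcal A_L$. This integral vanishes when $\varphi$ is replaced by a constant vector $b$. Indeed, if $\zeta\in C_c^\infty(D)$ equals $1$ near $\{t\ge L\}$, then \eqref{eq:var} gives $\W'(f_L)(\zeta b)=\W'(\bar f)(\zeta b)=0$. Therefore
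\begin{equation}\label{eq:slope}
\W'(f_L)\varphi=\frac12\int_L^{2L}\!\!\int_0^{2\pi}G\,\Big\langle\nu,\frac{\varphi-\varphi(0)}{r}\Big\rangle J_L\dd\phi\dd t .
\end{equation}

\emph{Case (a).} Here $\omega=\varepsilon/L$, so $|G|\le CL^{-2}$ by \eqref{eq:G}. Since $|\varphi-\varphi(0)|\le Cr\|\nabla\varphi\|_{L^\infty}$, formula \eqref{eq:slope} gives $\|\W'(f_L)\|_{X^*}\le C/L$.

\emph{Case (b).} Here $\omega=\varepsilon L^{-1/2}$. By \eqref{eq:G}, uniformly for $\tau\in[1,2]$,
\begin{equation}\label{eq:Ginf}
L^{3/2}G(L\tau,\phi)\to G_\infty(\tau,\phi):=-4\varepsilon\,\Xi''(\tau)\cos\phi+\varepsilon^3G_3(\phi)\,\Xi'(\tau)^3 .
\end{equation}
Let $\|\varphi\|_{f_L,2}\le1$, and regard $U=D\varphi$ as a function of $t$ with values in $L^2(\mathbb S^1)$. By the Cauchy--Schwarz inequality and the trace theorem, for $t,t'\ge L$,
\begin{equation}\label{eq:circle}
\|U(t)-U(t')\|_{L^2(\mathbb S^1)}\le|t-t'|^{1/2}\|U\|_{W^{1,2}(D)},\qquad\|U(t)\|_{L^2(\mathbb S^1)}\le Ct^{1/2}\|U\|_{W^{1,2}(D)}.
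\end{equation}
In particular, $\|U/r\|_{L^2(\mathcal A_L)}\le CL\|U\|_{W^{1,2}(D)}$. Bounding the Christoffel symbols by \eqref{eq:metric}, we find
\[
\|U\|_{W^{1,2}(D)}\le C+C\omega^2L\|U\|_{W^{1,2}(D)}=C+C\varepsilon^2\|U\|_{W^{1,2}(D)},
\]
with $C$ independent of $\varepsilon\le1$ and $L$. So $\|U\|_{W^{1,2}(D)}\le C$ if $\varepsilon$ is small. Now
\[
m(\tau,\phi):=L^{-1/2}\,\frac{\varphi-\varphi(0)}{r}\Big|_{t=L\tau}=L^{-1/2}\int_0^\infty e^{-s}\,U(L\tau+s,\phi)\binom{\cos\phi}{\sin\phi}\dd s .
\]
By \eqref{eq:circle}, $m$ is bounded in $C^{0,1/2}([1,2],L^2(\mathbb S^1))$, independently of $L$ and $\varphi$. Hence the functions $b(\tau)=\int_0^{2\pi}G_\infty m\dd\phi$ range in a fixed compact subset of $C^0([1,2],\R^3)$. From \eqref{eq:slope}, \eqref{eq:Ginf} and the formula for $\nu$ we get
\[
\W'(f_L)\varphi=\frac12\int_1^2\big\langle R_{\Omega\Xi(\tau)}e_3,\,b(\tau)\big\rangle\dd\tau+o(1),
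\]
uniformly in $\varphi$. Since $\Omega\to\infty$ and $\Xi'>0$ on $(1,2)$, the Riemann--Lebesgue lemma shows that $R_{\Omega\Xi}e_3=(-\sin\Omega\Xi,0,\cos\Omega\Xi)$ tends to zero weakly-$*$ in $L^\infty(1,2)$. This convergence is uniform on compact sets of test functions $b$. Thus $\|\W'(f_L)\|_{-2,2}\to0$.
\end{proof}

\begin{remark}
The proof uses only a bound on $D\varphi$ in $L^\infty(D)$ in case (a), and in $W^{1,2}(D)$ in case (b). So Theorem~\ref{thm:sharp} also holds if variations are measured in the fixed norms of $X$ and $W^{2,2}$.
\end{remark}

\appendix
\section{Technical facts on weak immersions}

The first lemma is well known; compare \cite{HK}.

\begin{lemma}\label{lem:bilip}
Let $U$ be a disc or half disc, and let $F\in X(U,\R^n)$ satisfy $|DF\,e|\ge c|e|$ for all $e\in\R^2$, almost everywhere in $U$. Then $F$ is locally bi-Lipschitz, up to the boundary. If $n=2$, its local inverses are of class $X$, and composition with them preserves $X$.
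\end{lemma}

\begin{proof}
Let $r=|x-y|$ and $B=U\cap D_{2r}(x)$, and let $M$ be the mean of $DF$ over $B$. The Poincar\'e and Sobolev inequalities give
\begin{equation}\label{eq:vmo}
\frac1{|B|}\int_B|DF-M|+\frac{|F(x)-F(y)-M(x-y)|}{r}\le C\|D^2F\|_{L^2(B)}.
\end{equation}
The right side tends to zero with $r$, uniformly in $x$. So $|Me|\ge(c-o(1))|e|$, and then $|F(x)-F(y)|\ge(c-o(1))r$. The remaining claims follow from the chain rule, because bi-Lipschitz changes of variables preserve the algebra $W^{1,2}\cap L^\infty$.
\end{proof}

\begin{lemma}\label{lem:gb}
Let $f\in\I$, let $K=\frac12(H^2-|A|^2)$, let $T$ be the unit tangent of $f|_{\partial\Sigma}$, and let $n=\partial_{\eta_f}f$. Then
\[
\int_\Sigma K\dd\mu=2\pi\chi(\Sigma)-\int_{\partial\Sigma}\langle n,N\rangle\,\langle T,DN^S(f)T\rangle\dd s .
\]
\end{lemma}

\begin{proof}
Mollify $f$ in charts, with kernels shifted inwards at the boundary, and glue with a partition of unity. This gives smooth maps $f_j\to f$ in $W^{2,2}$. By \eqref{eq:vmo}, for large $j$ they are immersions whose metrics are uniformly equivalent to $\bar g$. Consequently $\int K_j\dd\mu_j\to\int K\dd\mu$, and $T_j\to T$, $n_j\to n$ in $W^{1/2,2}(\partial\Sigma)$. The classical Gauss--Bonnet formula reads
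\[
\int_\Sigma K_j\dd\mu_j=2\pi\chi(\Sigma)-\int_{\partial\Sigma}\langle T_j,dn_j\rangle .
\]
The last pairing is continuous on $W^{1/2,2}\times W^{1/2,2}$, so the formula passes to the limit. By \eqref{eq:bc}, $n=\langle n,N\rangle N$. The factor $\langle n,N\rangle$ lies in $W^{1/2,2}$ and takes the values $\pm1$, so it is constant on each boundary circle. Hence $dn=\langle n,N\rangle DN^S(f)T\dd s$.
\end{proof}

\end{document}
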